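\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\title[Stability of the Arrow and Luce Axioms]{Almost Consistent Choice Is Almost Rational:\\ Stability of the Arrow and Luce Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two basic representation theorems of choice theory are stable, with bounds that depend neither on the number of alternatives nor on the size of the menus. Menus are drawn by making alternatives available independently, from a finite or an infinite space. In our main result, we prove that a stochastic choice rule whose average violation of Luce's choice axiom is at most $\eps$ lies within $O(\sqrt\eps\log^2(e/\eps))$ of a multinomial logit rule. No lower bound on the choice probabilities is assumed. A choice function that violates Arrow's axiom with probability at most $\eps$ agrees with a linear order outside a set of menus of probability $3\sqrt{\eps\log(e/\eps)}$, and this is optimal up to the constant. We also prove the corresponding theorem for choice correspondences and total preorders. The exponent $1/2$ is best possible in all three results. Distances are measured by a random-menu version of the top-difference semimetric of Nishimura and Ok.
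\end{abstract}

\maketitle

\section{Introduction}

There are two ways to say how far a person's choices are from being rational. One is to count how often they violate a consistency axiom. The other is to measure their distance from the nearest behavior that the theory allows, as in the indices of Houtman and Maks \cite{HM} and Apesteguia and Ballester \cite{AB}. The classical representation theorems say that these two quantities vanish together. Arrow \cite{Arrow} showed this for deterministic choice and preference maximization, and Luce \cite{Luce} for stochastic choice and the logit model. Neither theorem says anything once a single violation occurs. Yet an experimenter who finds that an axiom nearly always holds would like to conclude that one preference explains nearly all choices, including those from menus that she never offered.

Nishimura and Ok \cite{NO} supply a distance suited to this question. Their \textit{top-difference semimetric} compares two preferences on a finite set $X$ through the choices they induce:
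\begin{equation}\label{D}
D(\succsim,\trianglerighteq)=\sum_{S\subseteq X}|M(S,\succsim)\triangle M(S,\trianglerighteq)|,
\end{equation}
where $M(S,\cdot)$ is the set of maximal elements of the menu $S$. The same sum defines Klamler's \cite{Klamler} metric on arbitrary choice correspondences. One motivation given in \cite{NO} is to quantify the failure of a rationality axiom by the distance to the objects that satisfy it, and the main problem left open there is to treat infinite alternative spaces. We replace the sum in \eqref{D} by an expectation over a random menu, which makes sense on infinite spaces as well. We then ask whether the resulting distance to rationality is controlled by the frequency of violations.

For a fixed finite $X$ and a fixed distribution with full support on its menus, a compactness argument gives some such control. The issue is whether it survives as $X$ grows. In general it does not.

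\medskip
\noindent\textit{Example 1.1.} Let $X$ consist of $m$ disjoint triples, and let the menus $S$ and $T$ be drawn independently and uniformly from the $3m$ pairs that lie within a triple. An agent chooses from such pairs according to a cycle on each triple. From the union of two pairs in different triples, she picks what she would pick from the pair in the triple with the higher index. Her choices from $S$ and $S\cup T$ conflict with probability at most $1/m$. Nevertheless, every linear order mispredicts at least a third of her choices from $S$. $\Vert$
\medskip

We show that this cannot happen when alternatives are available independently of each other. This covers the uniform distribution on $2^X$ that underlies \eqref{D}, sparse menus from a large catalogue, and Poisson menus in a commodity space. In each of these settings, behavior that violates the relevant axiom by $\eps$ on average is within about $\sqrt\eps$ of the corresponding model. The constants are absolute. In particular, the number of menus needed to test either model does not depend on the number of alternatives.

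The main difficulty lies in the stochastic case. The exact theorem is proved by reading the weights of all alternatives off one large menu. With average error bounds this fails. That menu may be atypical, and alternatives that are almost never chosen from it may decide the choice from other menus. The weights can range over arbitrarily many scales, and each menu is informative about only some of them. We avoid chaining these scales together one at a time. Instead, we attach a curve to every alternative and show that all these curves nearly solve one autonomous differential equation. The logarithms of the weights are then the time shifts between the curves.

The closest earlier result that we know of is due to Georgakopoulos and Tyros \cite{GT}, who prove that the Bradley--Terry model, the case of binary menus, is testable. They measure the failure of a triple by the largest change in a single probability needed to repair it, which involves division by products of choice probabilities, and they read the weights off one reference alternative. Chambers and Echenique \cite{CE} obtain ``almost implies near'' theorems for expected utility and discounting. There the relaxed axioms must hold everywhere, whereas we allow arbitrary behavior on rare menus. The exact relation between the axioms of Arrow and Luce is described by Cerreia-Vioglio et al.\ \cite{Canon}. We know of no earlier average-case stability theorem for either axiom that is uniform in the number of alternatives and the size of the menus.\footnote{Our results are in the spirit of agreement testing \cite{DS} and of the stability theorem for conjunctions of Filmus et al.\ \cite{FLMM}, but we use neither. A square-root relation also holds between the distance of a tournament from transitivity and its number of cyclic triples \cite{FS}. For other work on the top-difference semimetric, see \cite{ACP,NO2}.} One ingredient is taken directly from the literature. The best-response comparison in Lemma \ref{core} is the argument by which Bavarian et al.\ \cite{Bav} prove the optimality of min-wise hashing.

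Section 2 introduces the distances and the measures of inconsistency. In Section 3 we state the three stability theorems and show that their exponent is optimal. Sections 4, 5 and 6 contain the proofs for choice functions, stochastic choice rules and choice correspondences, in that order. We close with some open problems.

\section{Preliminaries}

\subsection{Random Menus}
Let $X$ be a standard Borel space. A \textit{menu} is a finite subset of $X$. All functions and relations below are assumed measurable, and the empty menu contributes zero to every error or distance. We consider random menus $S$ of two types.
\begin{itemize}
\item[(F)] $X$ is finite, and each $x\in X$ belongs to $S$ independently, with probability $p_x\in(0,1)$.
\item[(P)] $S$ is a Poisson process on $X$ with a finite nonatomic intensity measure $\nu$.
\end{itemize}
No bound on $|X|$, the $p_x$ or $\nu(X)$ is imposed. Throughout, $T$ is an independent copy of $S$. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$.

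For Poisson menus we denote union by $+$, and use the Mecke formula \cite[Theorem 4.1]{LP}: for every nonnegative $h$,
\begin{equation}\label{mecke}
\E\sum_{x\in S}h(x,S)=\int\E\,h(x,S+x)\,d\nu(x).
\end{equation}
This formula remains valid when $\nu$ has atoms, provided that menus are treated as multisets and sums count multiplicities.

\subsection{Choice Rules and Their Distances}
A \textit{choice correspondence} $C$ selects a nonempty subset $C(S)$ of each nonempty menu $S$. If it is single-valued, we call it a \textit{choice function} and denote it by $c$. A \textit{stochastic choice rule} $\rho$ assigns a probability distribution $\rho(\cdot,S)$ on $S$ to each nonempty menu. We put $\rho(R,S):=\sum_{x\in R}\rho(x,S)$. The \textit{Luce} (or \textit{logit}) \textit{rule} with weights $u:X\to(0,\infty)$ is
\[
\ell(x,S):=u(x)/u(S),\qquad\text{where }u(S):=\textstyle\sum_{y\in S}u(y).
\]
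We compare stochastic choice rules on the menus $S$ and $S\cup T$ by
\[
\Delta(\rho,\rho'):=\E\|\rho(\cdot,S)-\rho'(\cdot,S)\|_1,\qquad
\Delta^+(\rho,\rho'):=\E\|\rho(\cdot,S\cup T)-\rho'(\cdot,S\cup T)\|_1.
\]
For choice functions, $\Delta(c,c')=2\Prob(c(S)\neq c'(S))$. If all $p_x$ equal $1/2$, this is $2^{-|X|}$ times Klamler's distance, and hence $2^{-|X|}D$ for maximizers of linear orders.

\medskip
\noindent\textit{Remark.} The formula $\E|M(S,\succsim)\triangle M(S,\trianglerighteq)|$ extends \eqref{D} to infinite spaces.\footnote{On finite sets, rankings have been compared through random menus by Lu and Boutilier \cite{LB} and Baldiga and Green \cite{BG}.} In case (P), it equals, by \eqref{mecke},
\[
\int\bigl(e^{-\nu(U_x)}+e^{-\nu(V_x)}-2e^{-\nu(U_x\cup V_x)}\bigr)\,d\nu(x),
\]
where $U_x$ and $V_x$ are the strict upper contour sets of $x$ for the two relations. It thus vanishes if and only if the strict parts agree $\nu\otimes\nu$-almost everywhere. If $X=\R^d$ and $\nu$ has full support, it is a metric on the continuous, locally nonsatiated total preorders. Indeed, if $x\succ y$ and $y\trianglerighteq x$, then some $y'$ near $y$ has $x\succ y'$ and $y'\vartriangleright x$, and this persists on an open set of pairs. In particular, it separates continuous quasi-linear preferences, which the extension considered in \cite[Section 7]{NO} does not.

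\subsection{Measures of Inconsistency}
The two axioms concern nested menus $R\subseteq R'$.

\medskip
\noindent\textbf{Arrow's Axiom.} \textit{If $C(R')\cap R\neq\varnothing$, then $C(R)=C(R')\cap R$.}

\medskip
\noindent\textbf{Luce's Axiom.} \textit{For every $x\in R$, we have $\rho(x,R')=\rho(R,R')\rho(x,R)$.}

\medskip
We test them on the pair $(S,S\cup T)$. Let $\alpha(C)$ be the probability that Arrow's axiom fails on this pair, and let
\[
\iota(\rho):=\E\sum_{x\in S}\bigl|\rho(x,S\cup T)-\rho(S,S\cup T)\rho(x,S)\bigr|.
\]
For a choice function, $\alpha(c)=\Prob(c(S\cup T)\in S,\ c(S\cup T)\neq c(S))$ and $\iota(c)=2\alpha(c)$. More generally, if $\rho(\cdot,S)$ is uniform on $C(S)$, then Luce's axiom holds on every pair on which Arrow's does, so $\iota(\rho)\le2\alpha(C)$.

\section{Stability Theorems}

In the following statements, the random menu is of type (F) or (P), and $\eps\in(0,1]$. The first is our main result.

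\begin{theorem}\label{luce}
For every stochastic choice rule $\rho$ with $\iota(\rho)\le\eps$, there is a Luce rule $\ell$ such that
\[
\Delta(\rho,\ell)+\Delta^+(\rho,\ell)\lesssim\sqrt\eps\,\log^2(e/\eps).
\]
Conversely, $\iota(\rho)\le\Delta(\rho,\ell)+2\Delta^+(\rho,\ell)$ for all $\rho$ and every Luce rule $\ell$.
\end{theorem}

The converse is the triangle inequality, since $\ell$ satisfies Luce's axiom exactly. For deterministic behavior, the approximation can be taken deterministic as well.

\begin{theorem}\label{arrow}
For every choice function $c$ with $\alpha(c)\le\eps$, there is a linear order $\succsim$ on $X$ such that
\[
\Prob\bigl(c(S)\notin M(S,\succsim)\bigr)\le3\sqrt{\eps\log(e/\eps)}.
\]
\end{theorem}

\begin{theorem}\label{corr}
For every choice correspondence $C$ with $\alpha(C)\le\eps$, there is a total preorder $\succsim$ on $X$ such that
\[
\E\,\frac{|C(S)\triangle M(S,\succsim)|}{|C(S)\cup M(S,\succsim)|}\lesssim\sqrt\eps\,\log^3(e/\eps).
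\]
\end{theorem}

The next example shows that Theorem \ref{arrow} is optimal up to its constant, and that the other two bounds are optimal up to the power of the logarithm.

\medskip
\noindent\textit{Example 3.1.} Let $X$ be the disjoint union of triples $B_1,\dots,B_m$. Make each element of $B_j$ available with the probability $p_j$ given by $(1-p_j)^3=j/(j+1)$, so that $\frac1{3(j+1)}\le p_j\le\frac1{j+1}$. The function $c$ chooses from the triple with the highest index that meets the menu. Within that triple it follows a cycle on pairs, and it picks a fixed element when all three are present.

The menu $S$ misses all triples above $B_j$ with probability $(j+1)/(m+1)$. A violation requires $S\cup T$ to contain all of the highest triple that it meets. With $H:=\sum_{j=1}^m1/(j+1)$, this gives
\[
\alpha(c)\le\sum_{j=1}^m\Bigl(\frac{j+1}{m+1}\Bigr)^2(2p_j)^3\le\frac{8H}{(m+1)^2}=:\eps_m.
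\]
On the other hand, any total preorder fails to rank some pair in each $B_j$ strictly as the cycle does. Hence $M(S,\succsim)\ne\{c(S)\}$ with probability at least
\[
\sum_{j=1}^m\frac{j+1}{m+1}\,p_j^2(1-p_j)\ge\frac{H}{18(m+1)},
\]
which is of order $\sqrt{\eps_m\log(e/\eps_m)}$. A Luce rule is a mixture of maximizers of linear orders, and $\Delta(c,\cdot)$ is affine, so the same lower bound holds for $\Delta(c,\ell)$. $\Vert$
\medskip

The theorems yield tests whose size is independent of $X$. Suppose that a choice function disagrees with every linear order with probability at least $r$. By Theorem \ref{arrow}, a sample of $O(r^{-2}\log(e/r))$ pairs $(S,S\cup T)$ contains a violation with probability at least $0.99$. Likewise, if $\Delta(\rho,\ell)\ge r$ for every Luce rule $\ell$, then $O(r^{-2}\log^4(e/r))$ pairs suffice.\footnote{This counts menus on which the choice probabilities are known, as when $\rho$ is a fitted model or an algorithm. Estimating those probabilities from individual choices is a separate matter; see Seshadri and Ugander \cite{SU} for lower bounds.}

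\section{Choice Functions}

We begin with Poisson menus. The following lemma contains more than Theorem \ref{arrow} requires, and the rest will be used in Section 5.

\begin{lemma}\label{core}
Let $S$ be a Poisson menu with finite nonatomic intensity $\mu$ on a standard Borel space $Y$, and let $c$ be a choice function with $\alpha(c)\le\eps$. Put $q(y):=\Prob(c(S+y)=y)$. There are a linear order $\succsim$ on $Y$ and a $\succsim$-increasing function $w:Y\to(0,1]$ with the following properties, where $w_1>w_2$ denote the two largest values of $w$ on $S$ and $r\in(0,1]$.
\begin{itemize}
\item[(a)] $\mu\{w\ge r\}\le\log(1/r)$, and $\Prob(S\ne\varnothing,\ w_1\in I)\le|I|$ for every interval $I$.
\item[(b)] $\Prob(|S|\ge2,\ w_2\le r)\le r\log(e/r)$.
\item[(c)] $\int(q-w)^2\,d\mu\le2\eps$.
\item[(d)] $\Prob(c(S)\notin M(S,\succsim))\le3\sqrt{\eps\log(e/\eps)}$.
\end{itemize}
\end{lemma}

\begin{proof}
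Order $Y$ by the value of $q$, breaking ties by a Borel injection of $Y$ into $[0,1]$. Since $\mu$ is nonatomic, $y\mapsto\mu\{y':y'\succ y\}$ carries $\mu$ to Lebesgue measure on $[0,\mu(Y)]$. Let $w(y):=\exp(-\mu\{y':y'\succ y\})$, which is the probability that $y$ is the best element of $S+y$.

The values of $w$ on $S$ are distributed as the points in $[e^{-\mu(Y)},1]$ of a Poisson process with intensity $dr/r$ on $(0,1]$. The two largest points of that process are distributed as $U$ and $UU'$, with $U,U'$ independent and uniform on $(0,1)$. This gives (a) and (b). As $1-U'$ is also uniform, it gives
\begin{equation}\label{margin}
\Prob(|S|\ge2,\ w_1-w_2\le r)\le r\log(e/r).
\end{equation}

By \eqref{mecke} and the symmetry of $S$ and $T$,
\[
\int\Prob(c(S+T+y)=y)\,d\mu(y)=\Prob(c(S+T)\in S)=\tfrac12(1-e^{-2\mu(Y)})=\int w^2\,d\mu.
\]
Also by \eqref{mecke}, the event that $y$ is chosen from $S+T+y$ but not from $S+y$ has integrated probability $\alpha(c)$, and the same is true with $T+y$ in place of $S+y$. The probability that $y$ is chosen from both $S+y$ and $T+y$ is $q(y)^2$. Therefore $\int w^2\le\int q^2+2\eps$.

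The best element of $S$ maximizes both $q$ and $w$. Four applications of \eqref{mecke} now give
\[
\int q^2=\E\,q(c(S))\le\E\max_Sq=\int qw=\E\,w(c(S))\le\E\,w_1=\int w^2\le\int q^2+2\eps.
\]
Hence $\int(q-w)^2\le\int w^2-\int q^2\le2\eps$, which is (c), and $\E[w_1-w(c(S))]\le2\eps$. If $c(S)$ is not the best element, then $w_1-w(c(S))\ge w_1-w_2$. By Markov's inequality and \eqref{margin}, this has probability at most $2\eps/r+r\log(e/r)$. Take $r=\sqrt{\eps/K}$ with $K:=\log(e/\eps)$. Then $\log(e/r)\le K$, and (d) follows.
\end{proof}

This proves Theorem \ref{arrow} in case (P). In case (F), put $\lambda_x:=-\log(1-p_x)$. Let $\tilde S$ be a Poisson menu on $X\times[0,1]$ whose intensity on $\{x\}\times[0,1]$ is $\lambda_x$ times Lebesgue measure. Its projection $S$ to $X$ is the given random menu. Let $\tilde c(\tilde S)$ be the copy of $c(S)$ with the smallest second coordinate. A violation by $\tilde c$ entails one by $c$, so Lemma \ref{core} applies to $\tilde c$.

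Given $S$, the best copies $y_x$ of the alternatives $x\in S$ are independent, and the law of $y_x$ does not depend on $S$. We may thus draw all the $y_x$, $x\in X$, in advance and independently of $S$. Comparing them defines a random linear order on $X$ that satisfies the bound of Theorem \ref{arrow} on average. Some realization satisfies it, and the proof of Theorem \ref{arrow} is complete.

\section{Stochastic Choice}

In Sections 5.1--5.4 we prove Theorem \ref{luce} for Poisson menus with any finite intensity $\nu$. Atoms are allowed, in which case $\rho(x,S)$ is the probability of choosing each copy of $x$ in the multiset $S$. Case (F) is deduced in Section 5.5. We write $A,B,R$ for further independent copies of $S$, and put
\[
\delta:=\sqrt\eps\qquad\text{and}\qquad K:=\log(e/\eps).
\]
Since $\Delta+\Delta^+\le4$, we may assume that $\eps\le1/400$.

\subsection{Comparing Alternatives with Menus}
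For $z\in X$, let $f_z(A):=\rho(z,A+z)$. For $\xi=(z,s)\in Y:=X\times\R$, define
\[
F_\xi(A):=\frac{e^sf_z(A)}{1-f_z(A)+e^sf_z(A)}.
\]
This is the probability of choosing $z$ against $A$ after its odds are multiplied by $e^s$. Given a $[0,1]$-valued function $P$ of two menus, we associate with each $[0,1]$-valued function $F$ of one menu the quantity
\[
\Cyc_F(A,B):=P(A,B)F(A)(1-F(B))-(1-P(A,B))F(B)(1-F(A)).
\]
For a Luce rule and $P(A,B)=u(A)/u(A+B)$, it vanishes for every $F=F_\xi$. Our first task is to find one $P$ that nearly does this for all $\xi$ at once.

\begin{lemma}\label{cyc}
There are a function $P$ and a function $\gamma:X\to[0,1]$ with $\int\gamma\,d\nu\le60\eps$ such that, for every $\xi=(z,s)\in Y$,
\[
\E|\Cyc_{F_\xi}(A,B)|\le e^{|s|}\gamma(z)+24\eps.
\]
\end{lemma}

\begin{proof}
For menus $R\ne\varnothing$ and $A$, put $m:=\rho(R,R+A)$ and $\bar m:=1-m$. Define
\[
\zeta_x:=m\rho(x,R)(1-f_x(A))-\bar mf_x(A)\quad(x\in R),\qquad\eta(R,A):=\sum_{x\in R}|\zeta_x|.
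\]
With $a:=\rho(x,R+A)$, we have
\[
\zeta_x=[a-(\bar m+a)f_x(A)]-(1-f_x(A))[a-m\rho(x,R)].
\]
The second bracket is the error in Luce's axiom for $R\subseteq R+A$, and the first is the error for $A+x\subseteq R+A$. The absolute values of each, summed over $x\in R$, have mean $\iota(\rho)$. For the first bracket, apply \eqref{mecke} once to $R$ and once to $A$. Thus $\E\,\eta(R,A)\le2\eps$.

Let $v_x(A):=f_x(A)/(1-f_x(A))\in[0,\infty]$ and $V(A,B):=\sum_{x\in B}v_x(A)$. If $V(A,B)\le2$, put $P(A,B):=1/(1+V(A,B))$. If $V(A,B)>2\ge V(B,A)$, put $P(A,B):=1-P(B,A)$, so that $\Cyc_F(A,B)=-\Cyc_F(B,A)$. Call the remaining pairs \textit{bad}, and put $P:=1/2$ on them.

We first bound the probability of a bad pair. For any $x\in R$,
\begin{equation}\label{trunc}
\bar m\min\{v_x(A),2\}\le m\rho(x,R)+3|\zeta_x|.
\end{equation}
If $v_x(A)\le2$, this follows on dividing $\zeta_x$ by $1-f_x(A)\ge1/3$. Otherwise it follows from $f_x(A)>2/3$. Let $(A,B)$ be bad, so both menus are nonempty, and suppose that $\rho(A,A+B)\ge1/2$. Summing \eqref{trunc} with $R=B$ gives $2\bar m\le m+3\eta(B,A)$, whence $\eta(B,A)\ge1/6$. By symmetry and Markov's inequality, bad pairs have probability at most $24\eps$.

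Next, suppose that $V:=V(A,B)\le2$. Take $R=B+z$, and abbreviate $f:=f_z(A)$, $f':=f_z(B)=\rho(z,R)$ and $\eta:=\eta(R,A)$. Then
\[
\zeta_z=mf'(1-f)-\bar mf,\qquad d:=\sum_{x\in B}\frac{\zeta_x}{1-f_x(A)}=m(1-f')-\bar mV,
\]
and $|d|\le3\eta$. The quantity $Q:=f(1-f')-Vf'(1-f)$ equals $(1+V)\Cyc_{f_z}(A,B)$, and direct substitution gives
\[
mQ=fd-V\zeta_z,\qquad\bar mQ=f'(1-f)d-(1-f')\zeta_z.
\]
Adding these, we obtain $|\Cyc_{f_z}(A,B)|\le3|\zeta_z|+3(f+f')\eta$.

Now fix $R$ and $A$, and sum this inequality over those $z\in R$ for which $V(A,R-z)\le2$. If there is such a $z$, then $\sum_{x\in R}f_x(A)\le3$. As $\sum_{x\in R}\rho(x,R)=1$, the sum is at most $15\eta(R,A)$. By \eqref{mecke},
\[
\int\E\bigl[\mathbf 1\{V(A,B)\le2\}\,|\Cyc_{f_z}(A,B)|\bigr]\,d\nu(z)\le30\eps.
\]
So $\gamma(z):=\E[\mathbf 1\{(A,B)\text{ is not bad}\}\,|\Cyc_{f_z}(A,B)|]$ has integral at most $60\eps$.

Finally, writing $f=f_z(A)$ and $f'=f_z(B)$ as before,
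\[
|\Cyc_{F_\xi}|=\frac{e^s|\Cyc_{f_z}|}{(1-f+e^sf)(1-f'+e^sf')}\le e^{|s|}|\Cyc_{f_z}|.
\]
On bad pairs we use $|\Cyc_{F_\xi}|\le1$.
\end{proof}

For $\xi=(z,s)$, define
\[
L(\xi):=\E F_\xi(A),\qquad\sigma(\xi):=\sqrt{e^{|s|}\gamma(z)},\qquad\kappa(\xi):=\sigma(\xi)+5\delta.
\]
By Lemma \ref{cyc}, $\E|\Cyc_{F_\xi}|\le\kappa(\xi)^2$. The next lemma says that the functions $F_\xi$ are nearly ordered by their means. It is the source of the square root.

\begin{lemma}\label{cross}
For all $\xi,\xi'\in Y$,
\[
\E\bigl(F_\xi(A)-F_{\xi'}(A)\bigr)_+\le\bigl(L(\xi)-L(\xi')\bigr)_++\kappa(\xi)+\kappa(\xi').
\]
\end{lemma}

\begin{proof}
Write $F:=F_\xi$ and $F':=F_{\xi'}$. If $a:=F(A)-F'(A)$ and $b:=F'(B)-F(B)$ are both nonnegative, then
\begin{align*}
F(A)(1-F(B))&\ge F'(A)(1-F'(B))+ab,\\
F'(B)(1-F'(A))&\ge F(B)(1-F(A))+ab.
\end{align*}
Hence $\Cyc_F(A,B)-\Cyc_{F'}(A,B)\ge ab$. Since $A$ and $B$ are independent,
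\[
\E(F-F')_+\cdot\E(F'-F)_+\le\kappa(\xi)^2+\kappa(\xi')^2.
\]
The smaller of the two factors is thus at most $\kappa(\xi)+\kappa(\xi')$. Their difference is $L(\xi)-L(\xi')$, and the claim follows.
\end{proof}

\subsection{A Deterministic Lift}
Attach to each point $z$ of $S$ an independent mark $s$ with the Gumbel density $\exp(-s-e^{-s})$, so that $e^{-s}$ is a standard exponential variable. This gives a Poisson menu $\tilde S$ on $Y$. Its intensity $\mu$ is finite and nonatomic, and
\begin{equation}\label{dens}
d\mu(z,s)\le e^{-|s|}\,d\nu(z)\,ds.
\end{equation}
Let $c(\tilde S)$ be the point $(z,s)\in\tilde S$ that maximizes $s+\log\rho(z,S)$, with ties, which have probability zero, broken in a fixed way. Given $S$, the chosen alternative has law $\rho(\cdot,S)$. This is the familiar random utility representation of the logit formula \cite{Yellott}, and the first part of the next lemma is a standard type of estimate in correlated sampling (see \cite{Bav}).

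\begin{lemma}\label{lift}
We have $\alpha(c)\le\eps$. Moreover, $q(\xi):=\Prob(c(\tilde S+\xi)=\xi)$ equals $\E\,g(F_\xi(A))$, where $g(t):=\exp(1-1/t)$, $g(0):=0$, is increasing and $2$-Lipschitz on $[0,1]$.
\end{lemma}

\begin{proof}
Condition on $S$ and $T$, and let $m:=\rho(S,S+T)$. If $m=0$, no violation occurs, so assume that $m>0$. Put $a_x:=\rho(x,S+T)$. Put $b_x:=m\rho(x,S)$ for $x\in S$, and $b_x:=0$ for $x\in T$. Let $\tau:=\sum_{x\in S}|a_x-b_x|$.

A point $x\in S$ is chosen from both $\tilde S$ and $\tilde S+\tilde T$ if
\[
e^{-s_x}/\min\{a_x,b_x\}<e^{-s_y}/\max\{a_y,b_y\}\quad\text{for all }y\ne x.
\]
This has probability at least $\min\{a_x,b_x\}/\sum_y\max\{a_y,b_y\}$. The numerators sum to $m-\tau/2$, and the denominator is $1+\tau/2$. The conditional probability of a violation is therefore at most $m-(m-\tau/2)/(1+\tau/2)\le\tau$. As $\E\tau=\iota(\rho)$, we get $\alpha(c)\le\eps$.

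Given $S=A$, the point $\xi=(z,s)$ is chosen from $\tilde S+\xi$ with probability
\[
\exp\bigl(-e^{-s}(1-f_z(A))/f_z(A)\bigr)=g(F_\xi(A)).
\]
Finally, $0\le g'\le4/e<2$.
\end{proof}

From now on, $w:Y\to(0,1]$ is the function that Lemma \ref{core} provides for this $c$.

\subsection{Construction of the Weights}
Since $\partial_sF_\xi=F_\xi(1-F_\xi)$, each curve $s\mapsto L(z,s)$ is increasing in the weak sense and continuously differentiable, with derivative
\[
W(\xi):=\E\bigl[F_\xi(A)(1-F_\xi(A))\bigr].
\]
We now show that both $W$ and $q$ are nearly functions of $L$ alone.

\begin{lemma}\label{env}
There are a $1$-Lipschitz function $\varphi:\R\to[10\delta,\infty)$ and a nondecreasing $2$-Lipschitz function $\psi:\R\to\R$ such that, for every $\xi\in Y$,
\[
|\varphi(L(\xi))-W(\xi)|\le2\kappa(\xi)\qquad\text{and}\qquad|\psi(L(\xi))-q(\xi)|\le2\kappa(\xi).
\]
\end{lemma}

\begin{proof}
The map $t\mapsto t(1-t)$ is $1$-Lipschitz on $[0,1]$. Lemmas \ref{cross} and \ref{lift} therefore give
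\begin{align*}
W(\xi)-W(\xi')&\le|L(\xi)-L(\xi')|+2\kappa(\xi)+2\kappa(\xi'),\\
q(\xi)-q(\xi')&\le2(L(\xi)-L(\xi'))_++2\kappa(\xi)+2\kappa(\xi').
\end{align*}
As in McShane's extension formula \cite{McShane}, put
\begin{align*}
\varphi(r)&:=\inf_{\xi'}\{W(\xi')+2\kappa(\xi')+|r-L(\xi')|\},\\
\psi(r)&:=\inf_{\xi'}\{q(\xi')+2\kappa(\xi')+2(r-L(\xi'))_+\}.
\end{align*}
The two inequalities give the lower bounds at $r=L(\xi)$, and the choice $\xi'=\xi$ gives the upper bounds. The remaining properties are immediate.
\end{proof}

Let $\Psi$ solve $\Psi'=\varphi(\Psi)$ with $\Psi(0)=0$. As $\varphi$ is Lipschitz and bounded below by $10\delta$, the solution is an increasing bijection of $\R$. Every curve $L(z,\cdot)$ nearly solves the same equation, so it should be close to a translate of $\Psi$. We must choose the point at which the two are matched with some care, because the number of alternatives that are rarely chosen is not bounded.

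Put $\beta:=14\delta<1$, and fix $N>0$ with $\nu(X)e^{-N}\le1$. Define
\[
t(z):=\min\bigl\{N,\ \inf\{s\ge0:\psi(L(z,s))\ge\beta\}\bigr\},
\]
and define $\theta(z)\in\R$ by
\[
\Psi(\theta(z)+t(z))=L(z,t(z)).
\]
The required Luce rule $\ell$ is the one with weights $u:=e^\theta$. To verify this, put
\[
\hat w(z,s):=\psi(\Psi(\theta(z)+s))\qquad\text{and}\qquad h(r):=\min\{1,\max\{r,\beta\}\}.
\]
Note that $\hat w$ is a nondecreasing function of $\theta(z)+s$.

\begin{lemma}\label{fit}
We have $\int|h(\hat w)-h(w)|\,d\mu\lesssim K^2\delta$.
\end{lemma}

\begin{proof}
By \eqref{dens}, for every $r>0$,
\begin{equation}\label{weak}
\mu\{\sigma\ge r\}\le2r^{-2}\int\gamma\,d\nu\le120\eps/r^2.
\end{equation}
Let $G:=\{w\ge\delta\}\cup\{|q-w|\ge\delta\}\cup\{\sigma\ge\delta\}$. By \eqref{weak} and parts (a) and (c) of Lemma \ref{core}, $\mu(G)\lesssim K$. Outside $G$, we have $w<\beta$ and $\psi(L)\le q+2\kappa<\beta$. Consequently,
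\begin{equation}\label{first}
\int|h(\psi(L))-h(w)|\,d\mu\le\int_G(2\sigma+10\delta+|q-w|)\,d\mu\lesssim K\delta.
\end{equation}
Here we used $\int_G\sigma\,d\mu\le\delta\mu(G)+120\delta$, which follows from \eqref{weak}, and $\int_G|q-w|\,d\mu\le\sqrt{2\eps\mu(G)}$.

If $t(z)<N$, then $\{z\}\times[t(z),\infty)\subseteq G$. This half-line has Gumbel probability $1-\exp(-e^{-t(z)})\ge e^{-t(z)}/2$. Therefore
\begin{equation}\label{mass}
\int e^{-t(z)}\,d\nu(z)\le1+2\mu(G)\lesssim K.
\end{equation}

It remains to compare $h(\hat w)$ with $h(\psi(L))$. Fix $z$, and write $t:=t(z)$ and $\kappa_z:=\kappa(z,t)$. If $t>0$, then $\psi(L(z,t))\le\beta$ by continuity. For $s\le t$, monotonicity then shows that both $\psi(L(z,s))$ and $\hat w(z,s)$ are at most $\beta$, so their images under $h$ coincide.

We are left with $s\ge t$ when $t>0$, and with all $s\in\R$ when $t=0$. On this range $|s|=t+|s-t|$, so $\kappa(z,s)\le e^{|s-t|/2}\kappa_z$. By Lemma \ref{env}, the difference $y(s):=L(z,s)-\Psi(\theta(z)+s)$ satisfies
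\[
y(t)=0\qquad\text{and}\qquad|y'(s)|\le|y(s)|+2\kappa(z,s).
\]
Gronwall's inequality gives $|y(s)|\le4\kappa_ze^{|s-t|}$. Hence
\[
|h(\hat w(z,s))-h(\psi(L(z,s)))|\le\min\{1,8\kappa_ze^{|s-t|}\}.
\]
Since $\kappa_z\ge\delta$, the integral of the right-hand side against $e^{-|s|}ds$ over the range in question is at most
\[
2e^{-t}\int_0^\infty\min\{e^{-r},8\kappa_z\}\,dr\le16Ke^{-t}\kappa_z=16K\bigl(e^{-t/2}\sqrt{\gamma(z)}+5\delta e^{-t}\bigr).
\]
We integrate over $z$, using the Cauchy--Schwarz inequality, \eqref{mass} and $\int\gamma\,d\nu\le60\eps$. This gives $\int|h(\hat w)-h(\psi(L))|\,d\mu\lesssim K^2\delta$. Together with \eqref{first}, it proves the lemma.
\end{proof}

\subsection{Completion of the Proof for Poisson Menus}
Let $\xi^*$ be the point of $\tilde S$ that maximizes $w$, and $\hat\xi$ the point that maximizes $\theta(z)+s$. Given $S$, the alternative in $\hat\xi$ has law $\ell(\cdot,S)$. Thus
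\[
\Delta(\rho,\ell)\le2\Prob(c(\tilde S)\ne\xi^*)+2\Prob(\xi^*\ne\hat\xi).
\]
The first probability is at most $3\sqrt K\delta$ by Lemma \ref{core}(d). We bound the second by an argument in the style of Diaconis and Graham \cite{DG}.

Put $d:=|h(\hat w)-h(w)|$, and suppose that $\xi^*\ne\hat\xi$ and $w_2>\beta$. Then $h(w(\xi^*))=w_1$ and $h(w(\hat\xi))\le w_2$, while $h(\hat w(\hat\xi))\ge h(\hat w(\xi^*))$. It follows that
\[
w_1-w_2\le w_1-h(w(\hat\xi))\le d(\xi^*)+d(\hat\xi).
\]
Let $\xi$ be whichever of $\xi^*$ and $\hat\xi$ has the larger value of $d$. In either case,
\[
\Bigl|\max_{\tilde S-\xi}w-h(w(\xi))\Bigr|\le2d(\xi).
\]
By \eqref{mecke} and Lemma \ref{core}(a), the expected number of points $\xi\in\tilde S$ with this property is at most $4\int d\,d\mu$. Lemmas \ref{core}(b) and \ref{fit} now give
\[
\Prob(\xi^*\ne\hat\xi)\le\beta\log(e/\beta)+4\int d\,d\mu\lesssim K^2\delta.
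\]
We have proved that $\Delta(\rho,\ell)\lesssim K^2\delta$.

To bound $\Delta^+$, fix $z$ and put $a:=\rho(z,S+T+z)$, $f:=f_z(S)$ and $f':=f_z(T)$. Let
\[
\omega:=a-\rho(S+z,S+T+z)f,\qquad\omega':=a-\rho(T+z,S+T+z)f'.
\]
By \eqref{mecke}, $\int\E|\omega|\,d\nu=\int\E|\omega'|\,d\nu\le\eps$. The coefficients of $f$ and $f'$ here sum to $1+a$, so
\[
a(f+f'-ff')-ff'=\omega f'+\omega'f.
\]
Hence $|a-H(f,f')|\le|\omega|+|\omega'|$, where $H(f,f'):=ff'/(f+f'-ff')$ and $H(0,0):=0$. The function $H$ is $1$-Lipschitz in each variable, and for $\ell$ the corresponding errors vanish. As $S+T$ has intensity $2\nu$, formula \eqref{mecke} yields $\Delta^+(\rho,\ell)\le4\Delta(\rho,\ell)+4\eps$. This proves Theorem \ref{luce} for Poisson menus.

\subsection{Finite Alternative Spaces}
In case (F), let $\lambda_x:=-\log(1-p_x)$ and $\Lambda_x:=\max\{1,\lambda_x\}$. Let $\mathcal S$ and $\mathcal T$ be independent Poisson multisets in which $x$ has mean multiplicity $\lambda_x$. Their supports are the given menus $S$ and $T$. Write $n_x$ and $n'_x$ for the multiplicities of $x$ in $\mathcal S$ and $\mathcal S+\mathcal T$, divided by $\Lambda_x$. Conditionally on $(S,T)$, we have
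\begin{equation}\label{mom}
\E\,n_x^{\pm2}\lesssim1\quad(x\in S),\qquad\E\,(n'_x)^{\pm2}\lesssim1\quad(x\in S\cup T).
\end{equation}
Indeed, a Poisson variable $n$ with mean $\lambda$ satisfies $\E n^2=\lambda+\lambda^2$ and $\E[1/((n+1)(n+2))]\le\lambda^{-2}$, and $\Prob(n\ge1)\ge\frac12\min\{1,\lambda\}$.

For any rule $\rho$ on sets, let $\bar\rho$ be the rule on multisets that gives each copy of $x$ a probability proportional to $\rho(x,S)/\Lambda_x$, where $S$ is the support. The copies of $x$ in $\mathcal S$ together receive probability $n_x\rho(x,S)/Z_\rho$, with $Z_\rho:=\sum_{y\in S}n_y\rho(y,S)$. Every Luce rule on multisets is $\bar\ell$ for some Luce rule $\ell$ on sets. It therefore suffices to prove that
\begin{equation}\label{transfer}
\iota(\bar\rho)\lesssim\iota(\rho),\qquad\Delta(\rho,\ell)\lesssim\Delta(\bar\rho,\bar\ell),\qquad\Delta^+(\rho,\ell)\lesssim\Delta^+(\bar\rho,\bar\ell).
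\end{equation}
We argue conditionally on $(S,T)$.

Let $\omega_x:=\rho(x,S\cup T)-\rho(S,S\cup T)\rho(x,S)$ and $Z':=\sum_yn'_y\rho(y,S\cup T)$. The restriction of $\bar\rho(\cdot,\mathcal S+\mathcal T)$ to $\mathcal S$ is within $\ell_1$ distance $\sum_{x\in S}n_x|\omega_x|/Z'$ of a multiple of $\bar\rho(\cdot,\mathcal S)$. The error of $\bar\rho$ in Luce's axiom is at most twice this distance. By convexity and \eqref{mom}, $\E(Z')^{-2}\lesssim1$. So $\E[n_x/Z']\lesssim1$ by the Cauchy--Schwarz inequality, which proves the first part of \eqref{transfer}.

For the second, note that any two probability vectors $a,b$ satisfy
\[
\|a-b\|_1\le\sum_{x,y}|a_xb_y-a_yb_x|\le2\|a-b\|_1.
\]
In passing from $(\rho,\ell)$ to $(\bar\rho,\bar\ell)$, the $(x,y)$ term of the middle sum is multiplied by $n_xn_y/(Z_\rho Z_\ell)$. By Jensen's inequality, the mean of this factor is at least
\[
\exp\bigl(\E\log n_x+\E\log n_y-\log\E Z_\rho-\log\E Z_\ell\bigr),
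\]
which is bounded below by a positive absolute constant in view of \eqref{mom}. This proves the second part. The third follows in the same way with $n'$ in place of $n$, and the proof of Theorem \ref{luce} is complete.

\section{Choice Correspondences}

We now deduce Theorem \ref{corr}. Let $\rho(\cdot,S)$ be uniform on $C(S)$, and again put $K:=\log(e/\eps)$. Since $\iota(\rho)\le2\eps$, Theorem \ref{luce} provides weights $u$ for which $\err(S):=\|\rho(\cdot,S)-\ell(\cdot,S)\|_1$ has mean $\lesssim K^2\sqrt\eps$. We shall round these weights into indifference classes. Plain rounding works for small choice sets. Large ones need more care, because a single slightly overweighted alternative would displace a whole class.

For a nonempty menu $S$, write $k:=|C(S)|$ and $\lambda:=u(S)/k$. Then
\begin{equation}\label{errid}
\sum_{x\in C(S)}\Bigl|\frac{u(x)}\lambda-1\Bigr|+\sum_{x\in S\setminus C(S)}\frac{u(x)}\lambda=k\err(S).
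\end{equation}
Let $N_S(r):=|\{x\in S:u(x)\ge r\}|$ and $\bar N(r):=\E N_S(r)$. As $r$ decreases, $2^{N_S(r)}e^{-\bar N(r)}$ and $2^{-N_S(r)}e^{\bar N(r)/2}$ are nonnegative supermartingales starting at $1$. By the maximal inequality, with probability at least $1-2\eps$ neither ever exceeds $e^K$.

Call a nonempty menu \textit{good} if neither does and $\err(S)\le10^{-4}/K$. The probability that $S$ is nonempty and not good is $\lesssim K^3\sqrt\eps$, so only good menus need be considered. Any two of them satisfy $N_{S'}(r)\ge N_S(r)/2-3K$ for all $r$. If $S$ is good and $k\ge100K$, then $N_S(3\lambda/4)\ge0.99k$ by \eqref{errid}. This yields the following fact.
\begin{itemize}
\item[($*$)] If $S$ is good and $k\ge100K$, then every good menu contains at least $0.4k$ alternatives of weight at least $3\lambda/4$. Their total weight is at least $0.3u(S)$.
\end{itemize}

Let $\omega$ be uniform on $[0,1]$, and call $\lfloor\omega+\log_2u(x)\rfloor$ the \textit{grade} of $x$. If $S$ is good and $k<1000K$, then $k\err(S)\le0.1$. By \eqref{errid}, every unchosen alternative then has a lower grade than every chosen one. The chosen ones fail to share a grade with probability at most $3k\err(S)\lesssim K\err(S)$. So if all good menus have $k<1000K$, ranking by grades achieves the required bound on average over $\omega$, and hence for some $\omega$.

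Otherwise, fix a good menu $S_0$ with $k_0\ge1000K$, and let $U_0:=u(S_0)$ and $\lambda_0:=U_0/k_0$. Define $\succsim$ as follows. The alternatives with $u>U_0$ are ranked by their grades, above all others. Those with $\lambda_0/4\le u\le U_0$ form the next indifference class, and the rest form the bottom class. Let $S$ be good.

Suppose first that $k<100K$. Applying ($*$) to $S_0$, we find at least $0.3k_0$ unchosen alternatives in $S$ of weight at least $3\lambda_0/4$. By \eqref{errid}, their total weight is at most $\lambda/100$, so $\lambda\ge20U_0$. All chosen alternatives therefore have weight above $U_0$, and the argument with grades applies.

Suppose next that $k\ge100K$. By ($*$), each of $u(S)$ and $U_0$ is at least $0.3$ times the other. An alternative in $S$ of weight above $U_0$ would contribute at least $0.3k-1$ to \eqref{errid}, so there is none. If $\lambda_0>2\lambda$, then ($*$) gives alternatives in $S$, each of weight above $3\lambda/2$, whose total weight is at least $0.09u(S)$. These would force $\err(S)\ge0.03$. Hence $\lambda_0\le2\lambda$, and by symmetry $\lambda\le2\lambda_0$. The threshold $\lambda_0/4$ thus lies in $[\lambda/8,\lambda/2]$, and $M(S,\succsim)$ consists of the alternatives in $S$ whose weight is at least this threshold. By \eqref{errid}, $|C(S)\triangle M(S,\succsim)|\le8k\err(S)$.

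In both cases the normalized symmetric difference is $\lesssim K\err(S)$ on average over $\omega$. Taking expectations and fixing a suitable $\omega$ completes the proof of Theorem \ref{corr}.

\section{Future Research}

We have not determined the power of the logarithm in Theorem \ref{luce}. It lies between $1/2$ and $2$, and we expect that $1/2$ is the truth. Theorem \ref{corr} leaves a similar gap. One may also ask whether it holds with the probability of $C(S)\ne M(S,\succsim)$ on the left-hand side.

A second problem concerns the law of the menus. Example 1.1 shows that some hypothesis on it is necessary, but independence is presumably more than is needed. Budget sets are the most important case that we do not cover.

Finally, it is natural to ask which other representation theorems are stable independently of the number of alternatives. Two that stand out are the characterizations of choice by incomplete preferences and of random utility. Our proof relies on the fact that the alternatives nearly lie on a single scale, which fails in both of these models.

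\end{document}
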